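\documentclass[twoside]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{{\mathbb A}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\cX}{{\mathcal X}}
\def\bar{\overline}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\NP}{NP}
\DeclareMathOperator{\HP}{HP}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Lie}{Lie}

\begin{document}

\title[Exact slopes of one-variable exponential sums]
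{Exact slopes of $L$ functions of one-variable exponential sums in large characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{11,14}

\begin{abstract}
Let $\A^d$ be the space of monic polynomials of degree $d\geq 3$. Zhu
determined the Newton polygon of the $L$ function of exponential sums of
$f\bmod\cP$ when $f$ lies in a Zariski dense open subset of $\A^d(\bar\Q)$
and the residue characteristic $p$ is large in terms of $f$. We prove a
formula for all the slopes of \emph{every} polynomial of degree $d$ over a
finite field of characteristic $p>p_0(d)$, together with a Stickelberger
congruence for the reciprocal roots. The formula is read off from the minors
of an explicit matrix of power series that does not involve $p$. It follows
that for large $p$ the whole Newton stratification of $\A^d(\bar\F_p)$ is the
reduction of a stratification over $\Q$ depending only on $p\bmod d$, and that
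Wan's fiber conjecture holds for $p>p_0(d)$. The formula also shows that
$(x^5+x)^2$ is a counterexample to Wan's conjecture on limiting Newton
polygons and global permutation polynomials.
\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

Throughout, $d\geq3$ is an integer and $\A^d$ is the affine space of
polynomials $f=x^d+a_{d-1}x^{d-1}+\cdots+a_0$. Let $p>d$ be a prime and
$q=p^a$. Write $\Z_q$ for the ring of Witt vectors of $\F_q$, $\Q_q$ for its
fraction field, and $[c]$ for the Teichm\"uller lift of $c\in\F_q$. Fix $\pi$
with $\pi^{p-1}=-p$ and put $K=\Q_q(\pi)$. Let $\tau$ be the lift of Frobenius
to $K$ that fixes $\pi$, and let $\zeta_p$ be the $p$-th root of unity
congruent to $1+\pi$ modulo $\pi^2$. For $g\in\F_q[x]$ of degree $d$ one has
$$
L(g;s):=\exp\Big(\sum_{k\geq1}\frac{s^k}{k}
\sum_{x\in\F_{q^k}}\zeta_p^{\Tr_{\F_{q^k}/\F_p}g(x)}\Big)
=\prod_{n=1}^{d-1}(1-\alpha_ns).
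$$
The Newton polygon $\NP(g)$ has the slopes $\ord_q\alpha_n$, where
$\ord_qq=1$. It lies on or above the Hodge polygon $\HP(\A^d)$, whose slopes
are $1/d,\ldots,(d-1)/d$.

Zhu \cite[Theorem 1.3]{Zhu:2}, extending \cite{Zhu:1}, proved that there is a
dense open $\cU\subset\A^d$ over $\Q$ with the following property. For
$f\in\cU(\bar\Q)$ and a place $\cP$ over a prime $p$ that is large in terms of
$f$, the polygon $\NP(f\bmod\cP)$ is the generic one; in particular it tends
to $\HP(\A^d)$. Our aim is to find the exact polygon for all $f$, with a
bound on $p$ that depends on $d$ alone. The problem of describing all Newton
strata of $\A^d$ and their variation with $p$ is raised in
\cite[Section 1.4]{Wan:1}, following a question of Katz.

To state the answer, put $(\alpha)_n=\Gamma(\alpha+n)/\Gamma(\alpha)$. For
$f\in\A^d$ expand $f^{m/d}=x^m(1+a_{d-1}x^{-1}+\cdots)^{m/d}$ in powers of
$1/x$, and write $[x^{-i}]$ for the coefficient of $x^{-i}$. Define a matrix
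of power series by
\begin{equation}\label{E:Psi}
\Psi_{ij}(T):=\sum_{n\geq0}\frac{[x^{-i}]\,f^{\,n-j/d}}{(1-j/d)_n}\,T^n
\qquad(1\leq i,j\leq d-1).
\end{equation}
Put $h:=4^d$. Modulo $T^h$, the coefficients of $\Psi$ are polynomials in the
$a_i$ over $\Z[1/(dh)!]$.

Let $f$ have coefficients in a field of characteristic $0$ or $>dh$. Let $r$
be prime to $d$, and let $\langle m\rangle$ be the least nonnegative residue of
$m$ modulo $d$. We choose $\sigma(1),\sigma(2),\ldots$ in turn: $\sigma(n)$ is
the least element of $\{1,\ldots,d-1\}$ for which
\begin{equation}\label{E:pivot}
\Delta_n:=\det\big(\Psi_{i,\langle r\sigma(j)\rangle}\big)_{1\leq i,j\leq n}
\not\equiv0\bmod T^h .
\end{equation}
Suppose this is possible for all $n\leq d-1$, as it always is in characteristic
$0$ (Lemma \ref{L:order}). Then $\sigma$ is a permutation. Let
$\epsilon_nT^{\delta_n}$ be the lowest term of $\Delta_n$, with $\Delta_0=1$,
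and put
$$
e_n:=\delta_n-\delta_{n-1},\qquad m_n:=\epsilon_n/\epsilon_{n-1}.
$$
We call $(\sigma,e)$ the \emph{$r$-type} of $f$. It depends on $r$ only modulo
$d$.

\begin{theorem}\label{T:main}
There is an effectively computable $p_0(d)$ with the following property. Let
$p>p_0(d)$, $q=p^a$, $f\in\A^d(\F_q)$ and $\lambda\in\F_q^\times$. Then $f$
has a $p$-type $(\sigma,e)$, and:

{\rm(i)} Each cycle $O$ of $\sigma$ contributes to $\NP(\lambda f)$ a segment of
horizontal length $|O|$ and slope
\begin{equation}\label{E:slope}
\frac{1}{(p-1)|O|}\sum_{n\in O}\Big(\Big\lfloor\frac{pn}{d}\Big\rfloor+e_n\Big).
\end{equation}

{\rm(ii)} If $\sigma^a=1$, the reciprocal roots of $L(\lambda f;s)$ lie in $K$
and can be numbered so that, up to factors congruent to $1$ modulo $\pi$,
$$
\alpha_n=\prod_{k=0}^{a-1}\tau^k\big(g_{\sigma^k(n)}\big),
\quad\text{where}\quad
g_n:=[m_n]\,
\frac{(\pi[\lambda])^{\lfloor p\sigma(n)/d\rfloor+e_n}}
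{\lfloor p\sigma(n)/d\rfloor!}.
$$
\end{theorem}

For $f=x^d$ the matrix $\Psi$ is the identity, $\sigma$ is division by $p$
modulo $d$, and $e=0$; this is Stickelberger's theorem. For $f=x^3+cx$ with
$c\neq0$ and $p\equiv2\bmod3$ we have $\Psi_{12}=cT+\cdots$. Hence $\sigma=1$,
$e=(1,-1)$, and the first slope is $\frac{p+1}{3(p-1)}$, as found by Sperber
\cite{Sperber}.

Since the type is defined by equations that do not involve $p$, we obtain the
following consequences.

\begin{corollary}\label{C:strata}
For each $r$ prime to $d$ there is a partition of $\A^d$ into finitely many
constructible subsets defined over $\Q$ whose reduction modulo any sufficiently
large prime $p\equiv r\bmod d$ is the partition of $\A^d(\bar\F_p)$ by Newton
polygons. In particular the number of Newton strata, and the dimension and
number of geometric components of each, are the same for all large
$p\equiv r\bmod d$.
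\end{corollary}

\begin{corollary}\label{C:global}
Let $f\in\A^d(\bar\Q)$ be arbitrary, of $r$-type $(\sigma,e)$. Let $\cP$ lie
over a prime $p\equiv r\bmod d$ with $p>p_0(d)$. If $f$ is integral at $\cP$
and the $\epsilon_n$ are units at $\cP$, then $\NP(f\bmod\cP)$ is given by
{\rm(\ref{E:slope})}.
\end{corollary}

\begin{corollary}\label{C:fiber}
If $p>p_0(d)$ and $g\in\bar\F_p[x]$ has degree $d$, then
$\NP(\lambda g)=\NP(g)$ for all $\lambda\in\bar\F_p^\times$.
\end{corollary}

Zhu's theorem concerns the dense stratum in Corollary \ref{C:strata}. The
equality in Corollary \ref{C:fiber} was conjectured by Wan. Schmidt
\cite{Schmidt} showed that it can fail in small characteristic, so some
condition on $p$ is necessary. In Proposition \ref{P:example} we apply the
theorem to $(x^5+x)^2$ and disprove another conjecture of Wan, recorded in
\cite[Conjecture 1.1]{OY}.

\begin{remark}
(i) Blache and F\'erard \cite{BF} determined the open stratum and its Hasse
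polynomial for $p\geq3d$. Generic polynomials of the form $g(x^s)$ are treated
in \cite{BFZ}. The other strata have been studied in low degree, see
\cite{Sperber,Hong:1,Hong:2}. The preprint \cite{LL} of Leng and Li asserts
that only finitely many forms of polygons occur for large $p$. Their count
depends on the degree $a$ of the field, and they identify neither the polygons
nor the strata. Wan \cite{Wan:2} recently used expansions at infinity to bound
the valuation of a single exponential sum, uniformly in $a$, when the monodromy
group of $f$ is doubly transitive or contains a transposition.

(ii) We have no estimate for $p_0(d)$, and we do not know whether it can be
taken polynomial in $d$. The explicit condition $p>3d\cdot4^d$ suffices if $f$
has a type with $\sigma=1$ (Remark \ref{R:id}), or if $f$ has a suitable lift
to $\Z_q$ (Theorem \ref{T:tri}). The constant $p_0(d)$ is needed only to
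guarantee such a lift.
\end{remark}

The main difficulty is the case $\sigma\neq1$. There the principal minors that
normally dominate the Frobenius matrix vanish to very high order, and an
approximation of that matrix no longer determines the slopes directly. We
overcome this by showing that the Frobenius matrix lies exactly in a coset of a
reductive group $G$, and by triangularizing it inside $G$.

Section \ref{S:Dwork} sets up Dwork theory for the family $tf$. Section
\ref{S:group} constructs $G$ and proves that Frobenius respects it. Section
\ref{S:tri} contains the triangularization, which adapts the fixed point
argument of \cite[Section 3]{Zhu:2}. The results above and the counterexample
are proved in Section \ref{S:proof}.

\section{Dwork theory along the line $tf$}\label{S:Dwork}

We follow Dwork's deformation method \cite{Dwork}. At first
$f\in\A^d(k)$, where $k$ is an algebraically closed field of characteristic
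$0$. Put
$$
\theta:=T\frac{d}{dT},\qquad u:=T^{1/d},\qquad
\mu:=\diag\Big(\frac1d,\ldots,\frac{d-1}d\Big),\qquad
\nabla g:=(g'+Tf'g)\,dx .
$$
The module $k[x,T^{\pm1}]dx/\nabla k[x,T^{\pm1}]$ is free over $k[T^{\pm1}]$
on the forms $x^{i-1}dx$, $1\leq i\leq d-1$. One reduces a form to this basis
by repeated use of $gf'dx\equiv-T^{-1}g'dx$. Each step lowers the degree by $d$
and costs one factor $T^{-1}$. The operator $\theta+Tf$ commutes with $\nabla$,
so it acts on this module.

The matrix $\Psi(0)$ is lower triangular and unipotent. Put
$$
\Phi:=\Psi(0)^{-1}\Psi,\qquad
\omega_i:=\sum_j(\Psi(0)^{-1})_{ij}\,x^{j-1}dx .
$$
For each $n$, the matrices $\Phi$ and $\Psi$ have the same $n\times n$ minors
in their first $n$ rows. Define a constant matrix $U$ by
$f\omega_i\equiv\sum_jU_{ij}\omega_j\bmod f'$.

\begin{lemma}\label{L:zero}
We have $Tf\omega_i\equiv\sum_j(TU-\mu)_{ij}\omega_j$ modulo the image of
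$\nabla$. The matrix $Y:=\Phi T^{-\mu}$ is a fundamental solution of
\begin{equation}\label{E:ode}
\theta y=(TU-\mu)y .
\end{equation}
This property and $\Phi(0)=1$ determine the power series $\Phi$.
\end{lemma}

\begin{proof}
The series $\varepsilon_j=\sum_{n\in\Z}T^nf^{n-j/d}/(1-j/d)_n$ satisfies
$\varepsilon_j'=Tf'\varepsilon_j$ and
$\theta\varepsilon_j=(Tf+j/d)\varepsilon_j$. For a polynomial form $\omega$ let
$\phi_j(\omega)\in k((T))$ be the coefficient of $dx/x$ in
$\varepsilon_j\omega$. Then $\phi_j$ kills the image of $\nabla$, and
$\phi_j(\omega_i)=\Phi_{ij}$.

Write $f\omega_i=\sum_jU_{ij}\omega_j+Q_if'dx$. As $\deg Q_i=i$, we have
$Q_i'dx=\sum_j\mu'_{ij}\omega_j$ with a constant matrix $\mu'$. Hence
$Tf\omega_i\equiv\sum_j(TU-\mu')_{ij}\omega_j$ and
$\theta\Phi=(TU-\mu')\Phi+\Phi\mu$. Setting $T=0$ gives $\mu'=\mu$. The
coefficients of $\Phi$ satisfy $n\Phi_n+[\mu,\Phi_n]=U\Phi_{n-1}$, which
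determines $\Phi_n$ for $n\geq1$.
\end{proof}

The next lemma is a multiplicity estimate of Shidlovskii's kind
\cite{Shidlovskii}. It shows that in characteristic $0$ condition
(\ref{E:pivot}) just says $\Delta_n\neq0$. Since $\Psi$ is invertible, every
$f$ then has an $r$-type.

\begin{lemma}\label{L:order}
Every nonzero minor of $\Psi$ has order less than $h$ at $T=0$.
\end{lemma}

\begin{proof}
A minor of size $n$ has the form $T^w\ell_0y$. Here $0<w<n$, $\ell_0$ is a
constant row, and $y$ is a column of $\bigwedge^nY$. The vector $y$ satisfies
(\ref{E:ode}) with $U$ and $\mu$ acting on $\bigwedge^nk^{d-1}$ as derivations.
Put $\ell_{i+1}=\theta\ell_i+\ell_i(TU-\mu)$, so that $\deg\ell_i\leq i$ and
$\ell_iy=\theta^i(\ell_0y)$. The $k(T)$-span of all the $\ell_i$ has a basis
$\ell_0,\ldots,\ell_{\rho-1}$ with $\rho\leq2^{d-1}$.

Factor the matrix with these $\rho$ rows as $QB$ over $k[[T]]$, with $Q$ square
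and $B(0)$ of rank $\rho$. Looking at a maximal minor that is a unit for $B$,
we get $\ord_T\det Q\leq\binom\rho2$. Also $\theta B+B(TU-\mu)=AB$ for some
matrix $A$ over $k[[T]]$. From $A(0)B(0)=-B(0)\mu$, the eigenvalues of $A(0)$
are negative rational numbers. The nonzero vector $z=By$ satisfies
$\theta z=Az$, so its order is one of these eigenvalues. On the other hand
every entry of $Qz$ has order at least $\ord_T(\ell_0y)$. Thus
$\ord_T(\ell_0y)<\binom\rho2$, and $\binom\rho2+n<4^d$.
\end{proof}

We also need the stationary phase solution at $T=\infty$. Let $\xi$ be a
critical point of $f$, with ramification index $\ell\geq2$. Choose a formal
coordinate $x_\xi$ at $\xi$ with $f=f(\xi)+x_\xi^\ell$, and write
$\omega_i=\sum_{m\geq1}\gamma_{i,m}x_\xi^{m-1}dx_\xi$. For $1\leq b<\ell$ put
\begin{equation}\label{E:H}
H_{i,(\xi,b)}:=\sum_{n\geq0}(b/\ell)_n\,\gamma_{i,b+n\ell}\,(-T)^{-n}.
\end{equation}
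There are $d-1$ pairs $(\xi,b)$, so $H$ is a square matrix. Let $\Lambda$ and
$\nu$ be the diagonal matrices with entries $f(\xi)$ and $b/\ell$. Note that
$\Tr\nu=\Tr\mu=(d-1)/2$ and $\Tr\Lambda=\Tr U$. All $\gamma_{i,m}$ lie in the
ring generated over $\Z[1/d!]$ by the $a_j$, by $\xi$, and by
$(f^{(\ell)}(\xi)/\ell!)^{\pm1/\ell}$.

\begin{lemma}\label{L:infty}
We have $\theta H=(TU-\mu)H-H(T\Lambda-\nu)$, and $\det H$ is a nonzero
constant.
\end{lemma}

\begin{proof}
Formula (\ref{E:H}) defines a functional $\phi$ on all forms. It kills
$\nabla(x_\xi^m)=(mx_\xi^{m-1}+T\ell x_\xi^{m+\ell-1})dx_\xi$ for all
$m\geq0$, and $\phi(T(f-f(\xi))\omega_i)=(\theta-b/\ell)\phi(\omega_i)$.
Together with Lemma \ref{L:zero} this gives the equation. Taking traces shows
that $\det H$ is constant. The constant term of $H$ is invertible, because no
nonzero polynomial of degree at most $d-2$ is divisible by $f'$.
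\end{proof}

Now let $f\in\A^d(\Z_q)$ and $p>3dh$. Put $T=\pi t$, $T'=\pi t^p$ and
$n_j:=\lfloor pj/d\rfloor$. A superscript $\tau$ indicates that $\tau$ is
applied to coefficients. Consider
$$
\Theta:=\exp\big(Tf(x)-T'f^\tau(x^p)\big)=\sum_{n\geq0}\Theta_n(x)t^n .
$$
We have $\deg\Theta_n\leq dn$, and $\Theta_n=\pi^nf^n/n!$ for $n<p$. Each
monomial $cx^i$ of $f$ contributes to $\Theta$ Dwork's series
$\exp(\pi(X-X^p))$ at $X=tcx^i$, multiplied by
$\exp(\pi(c^p-c^\tau)t^px^{pi})$. Dwork's estimate therefore gives
$\ord_p\Theta_n\geq n(p-1)/p^2$.

Let $\psi$ send $x^m$ to $x^{m/p}$ if $p\mid m$, and to $0$ otherwise. Put
$\psi(g\,dx/x)=\psi(g)\,dx/x$. Let $\nabla'$ be the operator $\nabla$ for
$(f^\tau,T')$. Define the Frobenius matrix $F(t)$ by termwise reduction modulo
$\nabla'$:
$$
\psi(\Theta\omega_i)\equiv\sum_jF_{ij}(t)\,\omega_j^\tau .
$$
For $\lambda\in\F_q^\times$ put $F_\lambda:=F([\lambda])$, and let $\bar f$ be
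the reduction of $f$. Dwork's trace formula (see \cite[Proposition 1.1]{BF})
reads
\begin{equation}\label{E:trace}
L(\lambda\bar f;s)=
\det\big(1-sF_\lambda F_\lambda^\tau\cdots F_\lambda^{\tau^{a-1}}\big).
\end{equation}
It is usually stated for the coefficientwise Teichm\"uller lift $\hat f$ of
$\lambda\bar f$. Multiplication by the overconvergent unit
$\exp(\pi([\lambda]f-\hat f))$ identifies the two constructions.

Let $W$ be the permutation matrix with entries $1$ at the places
$(\langle pj\rangle,j)$.

\begin{lemma}\label{L:F}
{\rm1)} $F$ is a power series in $t$ whose coefficient of $t^m$ has
$\ord_p\geq m(p-1)/p^2$.

{\rm2)} There are $c_j\in K$ with $c_j\equiv1/n_j!\bmod\pi$ such that, with
$C:=W\diag(c_j)$,
\begin{equation}\label{E:F}
F=\Phi(T)\,T^{-\mu}CT^{p\mu}\,\Phi^\tau(T')^{-1},
\qquad T^{-\mu}CT^{p\mu}=W\diag(c_jT^{n_j}).
\end{equation}

{\rm3)} $F$ and $F^{-1}$ converge on $0<|t|<\rho$ for some $\rho>1$.
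\end{lemma}

\begin{proof}
1) The coefficient of $dx/x$ in $\psi(\Theta_n\omega_i)$ is a polynomial of
degree less than $d(n+1)/p$. Its reduction therefore involves only powers
$T'^{-l}$ with $0\leq pl\leq n$. Such a term contributes to the coefficient of
$t^m$, where $m=n-pl$, a number with
\begin{equation}\label{E:est}
\ord_p\geq(m+pl)\frac{p-1}{p^2}-\frac l{p-1}\geq m\frac{p-1}{p^2}+\frac l2 .
\end{equation}

2) Put $\alpha=\psi\circ\Theta$. One checks directly that
$\alpha\nabla=p\nabla'\alpha$ and
$\alpha(\theta+Tf)=(\theta+pT'f^\tau)\alpha$. By Lemma \ref{L:zero},
$$
\theta F+pF(T'U^\tau-\mu)=(TU-\mu)F .
$$
So $F\Phi^\tau(T')T^{-p\mu}$ solves (\ref{E:ode}), and equals $YC$ with $C$
constant. Only integral powers of $T$ can occur in $T^{-\mu}CT^{p\mu}$. Hence
$C=W\diag(c_j)$ for some $c_j$, which is (\ref{E:F}).

Let $i=\langle pj\rangle$. The coefficient of $t^{n_j}$ in $F_{ij}$ is
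$c_j\pi^{n_j}$. As $dn_j+i=pj$, the form $\psi(f^{n_j}\omega_i)$ has leading
term $x^j\,dx/x$. So the term with $l=0$ contributes $\pi^{n_j}/n_j!$. By
(\ref{E:est}) the terms with $l\geq1$ are smaller.

3) For $F$ use 1). Since $\det\Phi=\exp(T\Tr U)$, the series $1/\det F$ is a
monomial in $t$ times $\exp(\pi(ct-c^\tau t^p))$, with $c=-\Tr U\in\Z_q$. This
exponential satisfies the same estimate as $\Theta$.
\end{proof}

\section{A reductive group preserved by Frobenius}\label{S:group}

Let $f\in\A^d(\C)$ and $V=\C^{d-1}$. By a \emph{tensor space} we mean a space
$E=V^{\otimes i}\otimes(V^*)^{\otimes j}$. An invertible matrix $g$ acts on it,
and we write $g\cdot y$ for this action. The matrices $U,\mu,\Lambda,\nu$ act
on $E$ as derivations, so (\ref{E:ode}) makes sense in $E$. Let $I(E)$ be the
span of those eigenvectors of $\mu$ in $E$ that are killed by $U$.

The following is an analog of the theorem of the fixed part in Hodge theory;
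see \cite{Sabbah} for the Hodge theory of systems like (\ref{E:ode}). We give a
direct proof by reduction modulo auxiliary primes, in the spirit of
\cite{Katz:1}.

\begin{proposition}\label{P:fixed}
The solutions of {\rm(\ref{E:ode})} in $E\otimes\C(u)$ are the vectors
$T^{-\mu}\cdot y$ with $y\in I(E)$. Moreover $\Phi\cdot y=y$ for all
$y\in I(E)$. Consequently, for $y\in E$, the solution $Y\cdot y$ is rational in
$u$ if and only if $y\in I(E)$.
\end{proposition}

\begin{proof}
1) The vectors listed are clearly solutions. Conversely, let $\eta$ be a
rational solution. It is a Laurent polynomial in $u$, since the system is
singular only at $0$ and $\infty$. By Lemma \ref{L:infty}, the vector
$z=H^{-1}\cdot\eta\in E((1/u))$ solves the diagonal system
$\theta z=(T\Lambda-\nu)z$. Comparing highest terms in each coordinate gives a
finite sum
\begin{equation}\label{E:eta}
\eta=\sum_{w\in\frac1d\Z}T^{-w}H\cdot z_w,
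\qquad z_w\in E,\quad\Lambda z_w=0,\quad\nu z_w=wz_w .
\end{equation}
Each term of this sum is a solution. We claim that each $H\cdot z_w$ is
independent of $T$. Granting this, (\ref{E:ode}) shows that $H\cdot z_w$ is
killed by $U$ and by $\mu-w$, and the first assertion follows.

Let $A\subset\C$ be a finitely generated ring containing $1/d!$, $1/\det H$,
and all coefficients of $U$, $\Lambda$, $H$ and the $z_w$. The maximal ideals
of $A$ whose residue characteristic $p$ is $\equiv1\bmod d!$ and exceeds a
given bound are Zariski dense. So it suffices to prove the claim over the
residue field $k$ of such an ideal.

2) In $k$ we have $(b/\ell)_n=0$ for $n>(p-1)b/\ell$. Hence $H$ is a polynomial
in $1/T$ and $HT^{(p-1)\nu}$ is a polynomial in $T$. The critical values of $f$
generate a free abelian subgroup of $A$. Send each member $v$ of a basis to
$\sum_{n<p}(vT)^n/n!$, and extend to a homomorphism $\chi$ from this subgroup
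to $1+Tk[[T]]$. Let $J$ be the diagonal matrix obtained by applying $\chi$ to
the diagonal of $\Lambda$. Then $\theta J\equiv T\Lambda J\bmod T^p$. Also
$J\cdot z_w=z_w$, because $\Lambda z_w=0$ holds in characteristic $0$. The
matrix $X:=HT^{(p-1)\nu}J$ over $k[[T]]$ satisfies
$$
\theta X\equiv(TU-\mu)X\bmod T^p,\qquad\ord_T\det X=(p-1)\Tr\mu .
$$

Choose $Q\in GL_{d-1}(k)$ so that columns of $XQ$ of equal order have linearly
independent lowest coefficients. If a column has order $m<p$, its lowest
coefficient is killed by $m+\mu$. Then $m=(p-1)j/d$ for some $j$, and that
coefficient is a multiple of the $j$-th basis vector. So each $j$ occurs at
most once, and the remaining columns have order at least $p$. The sum of the
orders is at most $\ord_T\det X$, so each $j$ occurs exactly once. After
permuting the columns of $Q$ we obtain
$$
XQ=BT^{(p-1)\mu},\qquad B\in GL_{d-1}(k[[T]]).
$$

3) The coordinates of $E$ are graded by the eigenvalues $m\in\frac1d\Z$ of
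$\mu$. Write $Q^{-1}\cdot z_w=\sum_mz_{w,m}$ accordingly. Then
$$
H\cdot z_w=T^{-(p-1)w}X\cdot z_w=B\cdot\sum_mT^{(p-1)(m-w)}z_{w,m},
$$
and therefore
$$
B^{-1}\cdot\eta=\sum_{w,m}T^{(p-1)(m-w)-w}z_{w,m}.
$$
There is no cancellation on the right, since for fixed $m$ different $w$ give
different exponents. The pole order of the left side at $T=0$ is bounded
independently of $p$. So for $p$ large, $z_{w,m}=0$ whenever $m<w$. Thus
$H\cdot z_w$ is a power series in $T$. It is also a polynomial in $1/T$, as
$H$ and $H^{-1}$ are. This proves the claim.

4) The matrix $P=T^\mu\Phi T^{-\mu}$ is a power series in $u$ with constant
term $1$, and $\theta P=T\,(T^\mu UT^{-\mu})P$. For $y\in I(E)$ this gives
$\theta(P^{-1}\cdot y)=0$, so $P\cdot y=y$. Since $I(E)$ is stable under $\mu$,
also $\Phi\cdot y=y$.
\end{proof}

Let $\Gamma\subset GL(V)$ be the differential Galois group of (\ref{E:ode})
over $\C(u)$, acting by $Y\mapsto Y\gamma$. (See \cite[Chapter 2]{Katz:2} for
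these groups and for the Fourier transform.) The entries of $Y$ are meromorphic
on the $u$-plane, and a meromorphic function algebraic over $\C(u)$ is
rational. So $\Gamma$ is connected.

The group $\Gamma$ is also reductive. Indeed, the direct image of the trivial
$\mathcal D$-module under the finite map $f$ is the middle extension of a
connection with finite monodromy, so it is semisimple. Its Fourier transform is
$\C[x,T]dx/\nabla\C[x,T]$, which is therefore semisimple, and remains so over
$\C(T)$ and $\C(u)$. By Lemma \ref{L:zero}, (\ref{E:ode}) is the system
attached to this module.

Let $Z$ be the torus of invertible diagonal matrices commuting with $\Gamma$,
and put
$$
G:=\Gamma Z,\qquad I:=I(\End(\End V)).
$$
Let $\T$, $N^+$ and $N^-$ consist of the elements of $G$ that are diagonal,
upper unipotent and lower unipotent, respectively.

\begin{proposition}\label{P:G}
{\rm1)} $G$ is connected and reductive, and contains the cocharacter
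$u\mapsto T^\mu$. The group $\T$ is a maximal torus whose normalizer consists
of monomial matrices, and $\T N^\pm$ are opposite Borel subgroups.

{\rm2)} The matrix $\Phi$ is a point of every nonempty open subset of $G$ that
is stable under right multiplication by $\T$.

{\rm3)} Let $\Gamma_1$ be the identity component of the subgroup of $GL(V)$
fixing $I$ pointwise. Then $G$ is the product of $\Gamma_1$ and the group of
diagonal matrices commuting with $\Gamma_1$.
\end{proposition}

\begin{proof}
By Proposition \ref{P:fixed}, $I(E)$ is the space of $\Gamma$-invariants in
$E$. A reductive subgroup of $GL(V)$ is the pointwise stabilizer of its
invariants in all tensor spaces \cite[Proposition 3.1]{Deligne}. Hence $\Phi$
is a point of $\Gamma$, and $T^\mu$ normalizes $\Gamma$. Let $\mathfrak z$ be
the commutant of $\Gamma$ in $\End V$.

1) A connected group normalizing $\Gamma$ acts on it by inner automorphisms. So
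$\mu=\mu_0+\mu_1$ with $\mu_0\in\Lie\Gamma$ and $\mu_1\in\mathfrak z$. The
matrix $\mu_1$ commutes with $\mu_0$, hence with $\mu$. As $\mu$ has distinct
eigenvalues, $\mu_1$ is diagonal. Thus $\mu\in\Lie G$. The centralizer in $G$
of the cocharacter $T^\mu$ is $\T$. So $\T$ is connected and contains a maximal
torus; hence it is one, and the cocharacter is regular. The associated Borel
subgroups are $\T N^\pm$. The normalizer of $\T$ permutes the weight spaces of
$\T$ in $V$, which are the coordinate lines.

2) If the closed complement contained $\Phi$, it would contain
$Y=\Phi T^{-\mu}$. Being defined over $\C$, it would contain the Galois orbit
$Y\Gamma$, and then $Y\Gamma Z=G$.

3) Clearly $\Gamma\subset\Gamma_1$. The space $I$ contains a projector of
$\End V$ onto $\Lie\Gamma$, and the left multiplications by elements of
$\mathfrak z$. So $\Gamma_1$ normalizes $\Gamma$ and centralizes
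$\mathfrak z$. Each of its elements is therefore $\gamma z$ with
$\gamma\in\Gamma$ and $z$ in the center of $\mathfrak z$. Such a $z$ commutes
with $\mu_0$ and $\mu_1$, so it is diagonal. Thus
$\Gamma\subset\Gamma_1\subset\Gamma Z$, and the assertion follows.
\end{proof}

By 3), the groups $G,\T,N^\pm$ are defined over the field of coefficients of
$f$, and their formation commutes with isomorphisms of fields. Through an
isomorphism $\bar\Q_p\simeq\C$ we use them for $f\in\A^d(\Z_q)$. The group
attached to $f^\tau$ is then $G^\tau$.

Let $p>3dh$. We call $f\in\A^d(\Z_q)$ \emph{clean} if each of the following
numbers is either zero or a $p$-adic unit:
\begin{enumerate}
\item[(a)] the differences of two critical points of $f$;
\item[(b)] the sums $v_1+v_2-v_3-v_4$, where the $v_i$ are critical values of
$f$;
\item[(c)] the coefficients of $1,T,\ldots,T^{h-1}$ in the minors of $\Psi$.
\end{enumerate}

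\begin{proposition}\label{P:Frob}
If $f$ is clean, then $CG^\tau C^{-1}=G$, and $F_\lambda\in GC$ for all
$\lambda\in\F_q^\times$.
\end{proposition}

\begin{proof}
By (a) the numbers $f^{(\ell)}(\xi)/\ell!$ are units, so the $\gamma_{i,m}$ in
(\ref{E:H}) are integral. For $\kappa\in\Z_p$ we have
$|(\kappa)_n|\leq|n!|$, and $|n!/\pi^n|$ grows at most polynomially in $n$. So
$H$ converges for $|t|>1$. By Lemma \ref{L:infty}, so does $H^{-1}$.

Let $y\in I^\tau$ satisfy $\mu y=wy$, and put $\eta=F\cdot y$. By (\ref{E:F})
and Proposition \ref{P:fixed},
$$
\eta=T^{pw}\,Y\cdot(C\cdot y).
$$
By Lemma \ref{L:F}, $\eta$ is a Laurent series with a finite pole at $t=0$, and
it converges on $0<|t|<\rho$. So $H^{-1}\cdot\eta$ is analytic on
$1<|t|<\rho$. By Lemma \ref{L:infty}, each of its coordinates
$z=\sum_{n\in\Z}z_nt^n$ satisfies $\theta z=(\pi vt-\kappa)z$, where
$\kappa\in\Z_p$ and $v$ is one of the sums in (b). That is,
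$(n+\kappa)z_n=\pi vz_{n-1}$. If $v=0$, at most one $z_n$ is nonzero. Otherwise
$v$ is a unit, and for all $m$
$$
|z_m|=\big|(m+\kappa+1)_n\,\pi^{-n}z_{m+n}\big|\leq|n!/\pi^n|\,|z_{m+n}|.
$$
The right side tends to $0$ as $n\to\infty$, because $|z_{m+n}|$ decreases
geometrically. So $z=0$ in this case.

It follows that $\eta$ involves only finitely many positive powers of $t$.
Hence it is a Laurent polynomial, and $C\cdot y\in I$ by Proposition
\ref{P:fixed}. Comparing dimensions, $C\cdot I^\tau=I$. Since $C$ is monomial,
Proposition \ref{P:G}, part 3), gives $CG^\tau C^{-1}=G$. By (\ref{E:F}), the
power series $FC^{-1}$ now satisfies the equations of $G$. So does its value at
$t=[\lambda]$.
\end{proof}

\section{Triangularization inside the group}\label{S:tri}

We shall use twice the following observation on Gaussian elimination. Let
$A=LMR$ be invertible, with $L$ lower triangular, $M$ monomial and $R$ upper
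triangular. Let the nonzero entry in row $n$ of $M$ be in column $j_n$. The
minor of $A$ in the first $n$ rows and a set $J$ of columns is a nonzero
multiple of the minor of $R$ in rows $j_1,\ldots,j_n$ and columns $J$. It is
therefore nonzero for $J=\{j_1,\ldots,j_n\}$, and zero if the elements of $J$
have a smaller sum. Thus:
\begin{equation}\label{E:obs}
\parbox{0.82\textwidth}{$j_n$ is the least $j$ for which the minor of $A$ in
rows $1,\ldots,n$ and columns $j_1,\ldots,j_{n-1},j$ is nonzero.}
\end{equation}

\begin{theorem}\label{T:tri}
Let $p>3dh$ and let $f\in\A^d(\Z_q)$ be clean. Then $\bar f$ has the same
$p$-type as $f$, and the conclusions of Theorem {\rm\ref{T:main}} hold for
$\bar f$.
\end{theorem}

\begin{proof}
The first assertion follows from Lemma \ref{L:order} and condition (c). Let
$(\sigma,e)$ be the common type, and let $m_n\in\F_q^\times$ be the numbers
attached to $\bar f$. Let $S$ be the permutation matrix with entries $1$ at the
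places $(\sigma(n),n)$. The $\Delta_n$ are then the leading principal minors of
$\Phi WS$. For a matrix, $\ord_\pi$ means the least order of an entry, where
$\ord_\pi\pi=1$.

1) We first relate $\sigma$ to $G$. By Proposition \ref{P:Frob},
$C(\T N^+)^\tau C^{-1}$ is a Borel subgroup of $G$ containing $\T$. So there is
$g$ in the normalizer of $\T$ in $G$ such that the monomial matrix $M_0:=gC$
satisfies
\begin{equation}\label{E:M0}
M_0G^\tau M_0^{-1}=G,\qquad M_0(N^+)^\tau M_0^{-1}=N^+,\qquad F_\lambda\in GM_0.
\end{equation}
By Proposition \ref{P:G}, $\Phi$ lies in the open set $N^-\T N^+g$. Hence
$\Phi C\in N^-\T M_0(N^+)^\tau$. The columns of $\Phi C$ are nonzero multiples
of those of $\Phi W$. Comparing (\ref{E:obs}) with the definition of $\sigma$,
we see that the nonzero entries of $M_0$ are at the places $(n,\sigma(n))$. In
other words $M_0S$ is diagonal.

2) Next we approximate $F_\lambda$. Put $T_0=\pi[\lambda]$,
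$D=\diag(c_jT_0^{n_j})$ and $B=F_\lambda D^{-1}$. By (\ref{E:F}),
$$
F\equiv\Phi(T)W\diag(c_jT^{n_j})\bmod t^p .
$$
Since $p>3dh$, we have $n_j+h+2\leq p$, and the coefficients $\Phi_n$ with
$n\leq h+1$ are integral. By Lemma \ref{L:F}, the coefficients of $t^m$ in $F$
with $m\geq n_j+h+2$ have
$$
\ord_\pi\geq(n_j+h+2)(1-2/p)\geq n_j+h .
$$
Therefore $B\equiv\sum_{n<h}\Phi_nT_0^nW\bmod\pi^h$. It follows that $B$ is
integral. It also follows that, for every $B'\equiv B\bmod\pi^h$, the $n$-th
leading principal minor of $B'S$ has order $\delta_n<h$, and its quotient by
the preceding one is
\begin{equation}\label{E:beta}
\beta_n=[m_n]\,T_0^{e_n}\,(1+O(\pi)).
\end{equation}

3) Let $\cX$ be the set of $X\in N^-(K)$ with $\ord_\pi X\geq-h$. It is a
nonempty complete metric space. For $X\in\cX$ put $B_X:=BDX^\tau D^{-1}$, so
that $F_\lambda X^\tau=B_XD$. For $i>j$ we have
$n_i-n_j\geq\lfloor p/d\rfloor\geq3h$. Hence
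\begin{equation}\label{E:contract}
\ord_\pi(B_{X_1}-B_{X_2})\geq\ord_\pi(X_1-X_2)+3h .
\end{equation}
In particular $B_X\equiv B\bmod\pi^{2h}$. By 2) there is a unique factorization
$$
B_XS=X'R\diag(\beta_n)
$$
over $K$, with $X'$ lower unipotent and $R$ upper unipotent. Put
$M=\diag(\beta_n)S^{-1}D$. Then
$$
F_\lambda X^\tau M_0^{-1}=X'R\,(MM_0^{-1}).
$$
The matrix $MM_0^{-1}$ is diagonal by 1), so all leading principal minors of
the left side are nonzero. The left side lies in $G$ by (\ref{E:M0}). Its
Bruhat decomposition in $G$, with respect to $N^-$ and $N^+$, has a monomial
middle factor, and this factor is diagonal by (\ref{E:obs}). By uniqueness of
the factorization,
$$
X'\in N^-,\qquad R\in N^+,\qquad M\in\T M_0 .
$$

Each entry of $X'$ is a minor of the integral matrix $B_XS$ divided by a
leading principal minor. Hence $X'\in\cX$, and by (\ref{E:contract})
$$
\ord_\pi(X_1'-X_2')\geq\ord_\pi(B_{X_1}-B_{X_2})-2h\geq\ord_\pi(X_1-X_2)+h .
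$$
So $X\mapsto X'$ is a contraction of $\cX$. At its fixed point we have
$X^{-1}F_\lambda X^\tau=RM$.

4) Since $X^{\tau^a}=X$, the matrix in (\ref{E:trace}) is conjugate to
$(RM)(RM)^\tau\cdots(RM)^{\tau^{a-1}}$. By (\ref{E:M0}), $M^{\tau^k}$
conjugates $(N^+)^{\tau^{k+1}}$ onto $(N^+)^{\tau^k}$. We can therefore move
all unipotent factors to the left, and the product lies in
$$
N^+\,MM^\tau\cdots M^{\tau^{a-1}}.
$$
The nonzero entries of $M$ are
$M_{n,\sigma(n)}=\beta_nc_{\sigma(n)}T_0^{n_{\sigma(n)}}$. By (\ref{E:beta})
and Lemma \ref{L:F} they equal $g_n(1+O(\pi))$. If $\sigma^a=1$, the product is
upper triangular, with diagonal entries
$\prod_{k=0}^{a-1}\tau^k(M_{\sigma^k(n),\sigma^{k+1}(n)})$. This proves (ii).

Extending $\F_q$ changes neither the Newton polygon nor the type, and $f$ stays
clean. So for (i) we may assume $\sigma^a=1$. Then (i) follows from (ii) by
taking valuations.
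\end{proof}

\begin{remark}\label{R:id}
Suppose that $p>3dh$ and that $\bar f$ has a $p$-type with $\sigma=1$. Then
steps 2)--4) apply to an arbitrary lift $f$, with $GL_{d-1}$ in place of $G$
and with $M_0=1$. So no clean lift is needed in this case.
\end{remark}

\section{The Newton stratification and limiting polygons}\label{S:proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
By Theorem \ref{T:tri} it suffices to show that, for $p>p_0(d)$, every point of
$\A^d(\F_q)$ has a clean lift to $\Z_q$. This is a lifting statement of
Greenleaf's type \cite{Greenleaf}.

Let $\xi_1,\ldots,\xi_{d-1}$ be the roots of $f'$, with multiplicity. Let
$\Sigma\subset\Q[a_0,\ldots,a_{d-1}]$ be the finite set consisting of the
coefficients in (c) and the coefficients of the two polynomials
$$
\prod_{i,j}(X-\xi_i+\xi_j),\qquad
\prod_{i,j,k,l}\big(X-f(\xi_i)-f(\xi_j)+f(\xi_k)+f(\xi_l)\big).
$$
If every coefficient of a monic polynomial is zero or a unit, so is every root.
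Hence $f$ is clean as soon as every member of $\Sigma$ is zero or a unit at
$f$.

Partition $\A^d_\Q$ into finitely many smooth locally closed subvarieties, on
each of which every member of $\Sigma$ is either zero or invertible. For a
suitable integer $N$ these extend to smooth subschemes of $\A^d_{\Z[1/N]}$ that
cover it and have the same property. Let $p_0(d)$ be the maximum of $3dh$ and
the prime factors of $N$. For $p>p_0(d)$, a point of $\A^d(\F_q)$ lies on one
of these smooth schemes. By Hensel's lemma it lifts to a $\Z_q$-point of the
same scheme, and this lift is clean.

The partition can be computed by elimination theory. Its properties are
certified by finitely many polynomial identities over $\Q$, and one can take
for $N$ a common denominator. So $p_0(d)$ is effectively computable.
\end{proof}

\begin{proof}[Proofs of Corollaries \ref{C:strata}, \ref{C:global} and \ref{C:fiber}]
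The condition of having $r$-type $(\sigma,e)$ says that certain coefficients of
minors of $\Psi\bmod T^h$ vanish and others do not. It defines a locally closed
subscheme $\cW_r(\sigma,e)$ of $\A^d$ over $\Z[1/(dh)!]$, and there are
finitely many types. For $p\equiv r\bmod d$ and $p>p_0(d)$, the fibers of these
schemes partition $\A^d(\bar\F_p)$, and the polygon on each is given by
(\ref{E:slope}).

Within the residue class of $p$, the slopes (\ref{E:slope}) multiplied by $p-1$
are affine functions of $p$. Unite the $\cW_r(\sigma,e)$ that give the same
multiset of affine functions. Distinct multisets give distinct polygons for all
large $p$, so we obtain the partition in Corollary \ref{C:strata}. Its last
assertion holds because nonemptiness, dimension and number of geometric
components of the fibers of a constructible set agree with those of the generic
fiber for almost all $p$.

Under the hypotheses of Corollary \ref{C:global}, $f$ and $f\bmod\cP$ have the
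same $r$-type, so Theorem \ref{T:main} applies. Corollary \ref{C:fiber} holds
because (\ref{E:slope}) does not involve $\lambda$.
\end{proof}

By Corollary \ref{C:global}, the slopes of $f\in\A^d(\bar\Q)$ tend, along
$p\equiv r\bmod d$, to the averages of $n/d$ over the cycles of $\sigma$. A
polynomial over $\Q$ is a \emph{global permutation polynomial} if it permutes
$\F_p$ for infinitely many $p$. Wan conjectured that, for monic $f\in\Q[x]$,
the limit of $\NP(f\bmod p)$ fails to exist exactly when $f$ has a global
permutation polynomial of degree $>1$ as a composition factor
\cite[Conjecture 1.1]{OY}. Ouyang and Yang \cite{OY} proved that such a factor
prevents convergence. We show that the converse is false. Behind the example is
the orthogonal self-duality of quadratic twists of sums of odd polynomials,
familiar from \cite{Katz:2}.

\begin{proposition}\label{P:example}
The polynomial $f=(x^5+x)^2$ has no global permutation polynomial of degree $>1$
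as a composition factor. For all large $p\equiv3\bmod10$, the slope $1/2$
occurs in $\NP(f\bmod p)$ with multiplicity at least $3$. Consequently
$\lim_{p\to\infty}\NP(f\bmod p)$ does not exist.
\end{proposition}

\begin{proof}
A global permutation polynomial is a composition of linear and Dickson
polynomials, the latter including monomials \cite[Theorem 2]{Turnwald}. It has
no quadratic factor, since a quadratic does not permute $\F_p$ for large $p$.
So we must exclude a factor of degree $5$ with at most two critical values. In
characteristic $0$, a right composition factor of given degree is unique up to
a linear map. Hence every factor of $f$ of degree $5$ is linearly equivalent to
$x^5+x$ or to $x(x^2+1)^2$. These have four and three critical values,
respectively.

We now compute the $3$-type. As $f$ is even, $\Phi_{ij}=0$ unless
$i\equiv j\bmod2$. So $\sigma$ preserves parity, and we may treat the odd
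indices by themselves. We have $f'=10x(x^4+1)(x^4+\frac15)$, and
$\omega_1,\omega_3,\omega_5,\omega_7,\omega_9$ are $dx$ times
$$
1,\quad x^2,\quad x^4+\tfrac15,\quad x^6+\tfrac35x^2,\quad
x^8+x^4+\tfrac2{25}.
$$
Modulo $f'$ one has $f\equiv\frac45(x^6+x^2)$ and $x^4f\equiv-\frac15f$. It
follows that row $5$ and column $5$ of $U$ vanish. Identify the indices
$1,3,7,9$ with the pairs $(0,0),(0,1),(1,0),(1,1)$. On these indices we find
$$
U=\begin{pmatrix}0&\frac45\\-\frac{16}{625}&0\end{pmatrix}\otimes1
+1\otimes\begin{pmatrix}0&\frac8{25}\\-\frac8{125}&0\end{pmatrix}
$$
and $\mu=\diag(0,\frac35)\otimes1+1\otimes\diag(\frac1{10},\frac3{10})$. By the
uniqueness in Lemma \ref{L:zero}, this block of $\Phi$ is a tensor product of
two $2\times2$ matrices. Its submatrix in rows $1,3$ and columns $3,9$ has rank
at most one, so that minor vanishes identically. The recursion for $\Phi_n$
shows that $\Phi_{13}$ and $\Phi_{79}$ both begin with $\frac25T$.

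For $j=1,3,5,7,9$ the columns $\langle3j\rangle$ are $3,9,5,1,7$. Using
$\Phi(0)=1$, rule (\ref{E:pivot}) now gives
$$
\sigma(1)=1,\quad\sigma(3)=7,\quad\sigma(5)=5,\quad\sigma(7)=3,\quad\sigma(9)=9,
$$
and $(e_1,e_3,e_5,e_7,e_9)=(1,-1,0,1,-1)$. By (\ref{E:slope}), the cycles
$\{3,7\}$ and $\{5\}$ both have slope $1/2$.

For $r=1$, on the other hand, $\sigma=1$ and $e=0$. So for large
$p\equiv1\bmod10$ the polygon is $\HP(\A^{10})$, whose slopes are distinct. The
limit therefore does not exist.
\end{proof}

\end{document}
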